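\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\V}{\mathcal V}
\newcommand{\EE}{\mathcal E}
\newcommand{\KK}{\mathfrak K}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\supp}{supp}

\title[Exceptional points in unconditional norms]{Exceptional points for Lebesgue's density theorem: one constant for all unconditional norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
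\maketitle

\setcounter{section}{-1}
\section{Introduction and notation}

\subsection{Formulation of the problem}
Let $K$ be the unit ball of a norm on $\R^n$. A measurable set $S\subset\R^n$ is \emph{nontrivial} if both $S$ and its complement have positive measure. A point $x$ is \emph{$\delta$-exceptional} for $S$ if
\[
\delta\le\liminf_{r\to0}\frac{|S\cap(x+rK)|}{|rK|}\le
\limsup_{r\to0}\frac{|S\cap(x+rK)|}{|rK|}\le1-\delta .
\]
For $\delta>0$ these points form a null set, by Lebesgue's density theorem. Our subject is the statement
\[
\mathcal H_K(\delta):\ \textbf{Every nontrivial }S\subset\R^n\textbf{ has a }\delta\textbf{-exceptional point.}
\]
Let $\delta(K)$ be the supremum of those $\delta$ for which it is true. This number is a linear invariant of $K$. We ask whether it stays away from zero as the dimension and the norm vary.

\subsection{The history of the problem}
On the line, Kolyada \cite{Ko} proved that the constant lies between $1/4$ and $0.2808$. Szenes \cite{Sz} showed that $1/4$ is not optimal and narrowed the range to $(0.2629,0.2719)$. Cs\"ornyei, Grahl and O'Neil \cite{CGO} disproved the value he conjectured. Kurka \cite{Ku} then found the constant: it is the real root $0.268486\ldots$ of $8x^3+8x^2+x-1$.

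These proofs depend on the order of the line, and much less is known in $\R^n$. Andretta, Camerlo and Costantini \cite{ACC} showed that a nontrivial set whose Euclidean density exists everywhere has density $1/2$ somewhere. Lahti \cite[\S3]{La}, in his work on Federer's criterion for finite perimeter, constructed exceptional points in geodesic doubling spaces. His result gives $\delta(K)\ge2^{-12n-2}$ for every norm. We know of no published lower bound that is better than exponentially small in $n$.

The parallel question for maximal functions has a long history. Dimension-free $L^p$ bounds for all $p>1$ are known for Euclidean balls \cite{SS}, for cubes \cite{Bo} and, very recently, for unconditional bodies \cite{U}. The weak $(1,1)$ constants of cubes, which are the ones tied to covering arguments, are unbounded \cite{Al}. Moreover, a maximal inequality only says that a small set rarely has large averages. We need to know that a set of density about $1/2$ rarely has a tiny average.

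\subsection{Results, and contents of the paper}
A convex body is \emph{unconditional} if, in some basis, it is invariant under all changes of signs of the coordinates. Examples are cubes, all $\ell_p$-balls, and the balls of Orlicz, Lorentz and mixed norms. Our main result, Theorem \ref{main}, is the following.

\smallskip
{\em There is an absolute constant $\delta>0$ such that $\mathcal H_K(\delta)$ is true for every $n$ and every unconditional convex body $K\subset\R^n$. The $\delta$-exceptional points of a nontrivial set have Hausdorff dimension at least $n-2$.}
\smallskip

In \S1 we collect facts about Gaussian averages. In \S2 we reduce the problem, for arbitrary norms, to a comparison statement: outside a set of small capacity, averages over $K$ are not tiny unless Gaussian averages are small. Averages over a cube are not close to Gaussian ones in any dimension, so this cannot come from approximation alone. It rests on a dimension-free Harnack inequality, which we prove in \S3 by an entropy argument. The proof is completed in \S4. We do not compute $\delta$, and the case of general norms is left as a conjecture.

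{\sc Notation and conventions}: $|E|$ is the Lebesgue measure of a set and $|\xi|$ is the Euclidean length of a vector. Lipschitz constants refer to this length. We write $\|\cdot\|_p$ for the norm of $L^p(\R^n)$ and $\|\cdot\|=\|\cdot\|_2$. Supports are essential supports. We put
\[ [a]=\min(1,\max(0,a)), \]
and $\V$ is the set of integrable Borel functions $\R^n\to[0,1]$. With $Y$ uniform on $K$ and $\Gamma$ a standard Gaussian vector, let
\[ A_rv(x)=\E\,v(x+rY),\qquad P_tv(x)=\E\,v(x+\sqrt t\,\Gamma). \]
The letters $C,c$ denote positive absolute constants which may change from line to line. A subscript indicates dependence on a parameter. \emph{None of these constants depends on $n$ or $K$.}

\section{Gaussian averages and capacity}

We use three elementary estimates throughout. First, let $D$ be a random vector with $\E|D\cdot\xi|^p\le\sigma^p|\xi|^p$ for all $\xi$. By translation invariance, $\E\|D\cdot\nabla h(\cdot+\rho D)\|_p^p\le\sigma^p\|\nabla h\|_p^p$. Hence
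\begin{equation}\label{shift}
\|\partial_\rho\E\,h(\cdot+\rho D)\|_p\le\sigma\|\nabla h\|_p,\qquad
\E\|h(\cdot+D)-h\|_p^p\le\sigma^p\|\nabla h\|_p^p .
\end{equation}
Second, let $q_\rho(x)$ be absolutely continuous in $\rho\in[1,2]$, and put $q^*=\sup_\rho|q_\rho|$. The fundamental theorem of calculus and Cauchy--Schwarz give, for $p\ge2$,
\begin{equation}\label{sob}
\|q^*\|_p^p\le\sup_\rho\Big(\|q_\rho\|_p^p+p\,\|q_\rho\|_{2p-2}^{p-1}\,\|\partial_\rho q_\rho\|\Big).
\end{equation}
Third, let $\Cp_t(E)$ be the infimum of $\|\psi\|^2+t\|\nabla\psi\|^2$ over all $\psi\in H^1(\R^n)$ with $0\le\psi\le1$ and $\psi=1$ a.e.\ on a neighborhood of $E$. Write $\Cp=\Cp_1$. Capacity is countably subadditive, and a set of positive capacity has Hausdorff dimension at least $n-2$ \cite[Chapters 2 and 5]{AH}. If $Q$ is $L$-Lipschitz and $b>0$, the test function $[2Q/b-1]$ shows that
\begin{equation}\label{cap}
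\Cp\{Q>b\}\le(1+4L^2/b^2)\,|\{Q>b/2\}| .
\end{equation}

The facts in the next lemma are standard.

\begin{lemma}\label{gauss}
\begin{enumerate}
\item If $0\le v\le1$ and $v$ is not zero a.e., then $P_tv$ and $\sqrt{\log(1/P_tv)}$ are $t^{-1/2}$-Lipschitz.
\item If $g\in H^1_{\rm loc}$ is bounded, then $P_t\one_{\{g=0\}}\cdot P_t\one_{\{g=1\}}\le\sqrt t\,P_t|\nabla g|$.
\item For $v\in L^2$ and $t>0$, each of the following is at most $C\|v\|^2$:
\begin{gather*}
\|\sup_{\tau>0}P_\tau|v|\,\|^2,\qquad \sum_{j\in\Z}4^jt\,\|\nabla P_{4^jt}v\|^2,\\
\int_0^\infty\big(\|\nabla P_\tau v\|^2+\tau\|\partial_\tau P_\tau v\|^2\big)\,d\tau .
\end{gather*}
\end{enumerate}
\end{lemma}
\begin{proof}
For a unit vector $e$ we have $\sqrt t\,\partial_eP_tv(x)=\E\big(v(x+\sqrt t\,\Gamma)\,\Gamma\cdot e\big)$, which is at most $1$ in modulus. Write this number as $a\,P_tv(x)$. Jensen's inequality gives $e^{a^2}P_tv(x)\le\E e^{a\Gamma\cdot e}=e^{a^2/2}$. So $a^2\le2\log(1/P_tv(x))$, and (1) follows.

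Part (2) follows from the Maurey--Pisier inequality \cite{Pi}: $\E|g(X)-g(X')|\le\sqrt{\pi t/2}\;\E|\nabla g(X)|$ for independent copies $X,X'$ of $x+\sqrt t\,\Gamma$. In (3), the first bound is Stein's maximal theorem for symmetric Markov semigroups \cite{St}. The other two follow from Plancherel's theorem.
\end{proof}

The next lemma takes the place of a covering lemma. It uses Rota's representation of a semigroup by a martingale \cite{Ro}.

\begin{lemma}\label{rota}
Let $v\in\V$, let $N$ be measurable, and let $T,\alpha>0$ and $0<\kappa\le1$. If
$X=\{P_{T/2}\one_N\ge\kappa,\ \inf_{0<\tau\le T}P_\tau v<\alpha\}$, then $\int_Xv\le4\alpha\kappa^{-2}|N|$.
\end{lemma}
\begin{proof}
Let $W$ be Brownian motion. Let $\Omega$ be the event that $W_{T/2}\in N$ and that $P_\tau v(W_\tau)<2\alpha/\kappa$ for some $0<\tau\le T/2$. Since $\E_xP_\tau v(W_\tau)=P_{2\tau}v(x)$, Markov's inequality gives $\PP_x(\Omega)\ge\kappa/2$ for $x\in X$. Thus
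\[ \frac\kappa2\int_Xv\le\int\E_x\big(v(W_0)\one_\Omega\big)\,dx . \]
Lebesgue measure is reversible for $W$, so the right side equals
\[ \int_N\E_z\Big(v(W_{T/2});\ \inf_{0\le\tau<T/2}P_{T/2-\tau}v(W_\tau)<2\alpha/\kappa\Big)\,dz . \]
Here $P_{T/2-\tau}v(W_\tau)$ is a bounded martingale with final value $v(W_{T/2})$. By optional stopping, the integrand is at most $2\alpha/\kappa$.
\end{proof}

A random step of length about $\sqrt n$ can change a $1$-Lipschitz function by $\sqrt n$. On average over a regular weight, the change is bounded.

\begin{lemma}\label{lip}
Suppose that $\E(D\cdot\xi)^2\le\sigma^2|\xi|^2$ for all $\xi$, and that $|\E(D\,F(D))|\le\sigma$ for all $1$-Lipschitz $F$. Then for every $1$-Lipschitz $F$ and every $\psi\in H^1$,
\[ \Big\|\psi\sup_{0\le\rho\le2}|\E F(\cdot+\rho D)-F|\Big\|\le C\sigma(\|\psi\|+\|\nabla\psi\|). \]
The hypotheses hold for $D=\Gamma$ with $\sigma=1$.
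\end{lemma}
\begin{proof}
We may assume that $F$ is smooth. Put $J(x)=\E(D\,F(x+\rho D))$. Then $|J|\le2\sigma$ and $\partial_\rho\E F(x+\rho D)=\operatorname{div}J$. The first hypothesis gives $|\partial_jJ|^2\le\sigma^2\E(\partial_jF(x+\rho D))^2$, so the Hilbert--Schmidt norm of $\nabla J$ is at most $\sigma$. By Plancherel's theorem $\|\operatorname{div}(\psi J)\|\le\|\nabla(\psi J)\|$. Therefore
$\|\psi\operatorname{div}J\|\le\sigma\|\psi\|+4\sigma\|\nabla\psi\|$.
Now integrate in $\rho$. The last assertion holds because $\E(\Gamma F(\Gamma))=\E\nabla F(\Gamma)$.
\end{proof}

\section{Reduction to a comparison statement}

Given $\alpha,\Lambda,\delta,t>0$ and $v\in\V$, consider the open set
\[ Z(v,t)=\{x:\ P_\tau v(x)>\alpha\text{ and }A_{\Lambda\sqrt\tau}\,v(x)<\delta\text{ for some }\tau\in[t,4t]\}. \]
For a family $\KK$ of unit balls, of any dimensions, we introduce the statement

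\smallskip\noindent
$\mathcal C(\KK)$: {\bf For all $\alpha,\eps\in(0,1)$ there are $\Lambda,\delta>0$ such that, for every $K\in\KK$, $v\in\V$ and $t>0$,}
\[ \sum_{j\in\Z}\Cp_{4^jt}\big(Z(v,4^jt)\big)\le\eps\|v\|_1 . \]
A bound on the measure of these sets would not be enough, since the points we seek form a null set.

\begin{prop}\label{reduction}
If $\mathcal C(\KK)$ is true, there is a $\delta>0$ with the following property. Let $K\in\KK$, and let $U$ be an open ball in which both $S$ and its complement have positive measure. Then the $\delta$-exceptional points of $S$ in $U$ form a set of positive capacity.
\end{prop}

We will descend through the scales with two functions. The support of $\varphi$ consists of the points that have not yet been discarded. The function $\zeta$ marks a region where $S$ and its complement are mixed.

\begin{definition}
Let $t>0$, and let $\zeta,\varphi\in H^1$ take values in $[0,1]$, with $\zeta\ne0$ and $\supp\varphi$ compact. We call $(\zeta,\varphi,t)$ an \emph{$M$-frame} if
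\begin{itemize}
\item[(a)] $0.4\le P_t\one_S\le0.6$ on $\{\zeta>0\}$;
\item[(b)] $t\|\nabla\zeta\|^2\le M^{1/3}\|\zeta\|^2$;
\item[(c)] $\int P_t(\zeta^2)\,\big(\one_{\{\varphi<1\}}+t|\nabla\varphi|^2\big)\le10^{-4}\|\zeta\|^2$.
\end{itemize}
\end{definition}
Condition (c) forces $\supp\varphi$ to be nonempty.

\begin{lemma}\label{step}
Assume $\mathcal C(\KK)$. There is an absolute constant $M_0$ such that for each $M\ge M_0$ there are $\Lambda,\delta>0$, depending only on $M$ and $\KK$, with the following property. For every $K\in\KK$, every $S$ and every $M$-frame $(\zeta,\varphi,t)$, there is an $(M/2)$-frame $(\zeta',\varphi',T)$ with $T\le t/M$, $\supp\varphi'\subset\supp\varphi$, and
\[ \delta\le A_r\one_S(x)\le1-\delta\qquad\text{for }x\in\supp\varphi',\quad\Lambda\sqrt T\le r\le\Lambda\sqrt t . \]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{reduction}]
Let $X$ be any set of capacity zero. We find an exceptional point in $U\setminus X$.

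Join a density point of $S$ to a density point of its complement by a segment in $U$. Fix a smooth $\varphi_0:\R^n\to[0,1]$ with compact support in $U$ that equals $1$ near the segment. For small $t$, the function $P_t\one_S$ takes the value $1/2$ at some point of the segment. Let $\zeta$ be a bump function at that point, narrow enough for (a) to hold. If $t$ is small, then (c) holds for $\varphi_0$ with $10^{-5}$ in place of $10^{-4}$. Put $\varphi=\varphi_0\,[2-2\psi]$, where $\psi=1$ near $X$ and the $H^1$ norm of $\psi$ is so small that (c) holds for $\varphi$. Finally, (b) holds with $M=2^kM_0$ for some $k$.

After $k$ applications of Lemma \ref{step} we have an $M_0$-frame. An $(M_0/2)$-frame is also an $M_0$-frame, so from then on we can apply the lemma indefinitely with $M=M_0$. The supports form a decreasing sequence of nonempty compact subsets of $U\setminus X$. A point of their intersection is $\delta$-exceptional, with the $\delta$ belonging to $M_0$.
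\end{proof}

\begin{proof}[Proof of Lemma \ref{step}]
Throughout, $M_0$ is a sufficiently large absolute constant.

\emph{Step 1: two cases.} We show that either the mixed region is still visible at time $s=t/M$, or many points have a misleading average at that time. A dichotomy of this kind, for single balls, appears in \cite[\S3]{La}.

Put $u=P_s\one_S$ and $\chi=(P_t(\zeta^2))^{1/2}$. Then $\|\chi\|=\|\zeta\|$, and $\|\nabla\chi\|\le\|\nabla\zeta\|$ by Cauchy--Schwarz. Let $\pi$ be the probability measure with density $\chi^2/\|\zeta\|^2$. Let
\[ F_1=\{0.45\le u\le0.55\},\quad F_2=S\cap\{u<0.45\},\quad F_3=\{u>0.55\}\setminus S, \]
and $p_i=\pi(F_i\cap\{\varphi>1/2\})$. The function $g=[10u-4.5]\,[2\varphi-1]$ equals $\one_S$ outside $F_0=F_1\cup F_2\cup F_3\cup\{\varphi<1\}$. By (a) and Lemma \ref{gauss}(2), on $\{\zeta>0\}$ we have
\[ 0.24\le P_t\one_S\,(1-P_t\one_S)\le\sqrt t\,P_t|\nabla g|+P_t\one_{F_0}. \]
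Also $\sqrt t\,|\nabla g|\le10\sqrt M\,\one_{F_1\cap\{\varphi>1/2\}}+2\sqrt t\,|\nabla\varphi|$. Integrating against $\zeta^2$ and using (c), we obtain $11\sqrt M\,p_1+p_2+p_3\ge0.2$. We may exchange $S$ with its complement, so one of the following occurs.
\begin{itemize}
\item[] Case I: $p_1\ge cM^{-1/2}$. We then put $F=F_1$ and $m=M^{-1/2}$.
\item[] Case II: $p_2\ge c$. We then put $F=F_2$ and $m=1$.
\end{itemize}

\emph{Step 2: from weights to sets.} The function $\Theta=\chi\varphi$ satisfies
\[ \int_F\Theta^2\ge cm\|\zeta\|^2,\qquad\|\Theta\|\le\|\zeta\|,\qquad t\|\nabla\Theta\|^2\le4M^{1/3}\|\zeta\|^2 . \]
For $j\in\Z$ let $\eta_j=[2^{1-j}\Theta-1]$. Then
\begin{gather*}
\sum_j4^j|F\cap\{\eta_j=1\}|\ge\frac14\int_F\Theta^2,\qquad
\sum_j4^j|\{\eta_j>0\}|\le C\|\Theta\|^2,\\
\sum_j4^j\|\nabla\eta_j\|^2\le4\|\nabla\Theta\|^2 .
\end{gather*}
Hence for some $\eta=\eta_j$, the sets $N=\{\eta>0\}$ and $E=F\cap\{\eta=1\}$ satisfy $|E|>0$ and $|N|+M^{-1/3}t\|\nabla\eta\|^2\le C|E|/m$. In particular,
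\begin{equation}\label{sizes}
|N|\le C|E|/m,\qquad s\|\nabla\eta\|^2\le CM^{-1/6}|E| .
\end{equation}

\emph{Step 3: Gaussian averages on $E$.} Put
\[ v_+=\eta\one_S,\qquad v_-=\eta-v_+,\qquad\mu_\tau=\min(P_\tau v_+,P_\tau v_-). \]
We remove from $E$ at most five sets, each of measure at most $|E|/10$.

By \eqref{shift}, $\sup_{\tau\le s}|P_\tau\eta-\eta|$ has $L^2$ norm at most $\sqrt s\,\|\nabla\eta\|$. So by \eqref{sizes}, after the first removal,
\begin{equation}\label{full}
P_\tau v_++P_\tau v_-=P_\tau\eta\ge0.99\qquad(0<\tau\le s).
\end{equation}
In Case II we have $v_+=1$ on $E$ and $|N|\le C|E|$. Apply Lemma \ref{rota} with $T=s$ and $\kappa=1/2$. It gives an absolute $\alpha_0\in(0,0.1)$ such that, after a second removal,
\begin{equation}\label{low}
P_\tau v_+\ge\alpha_0\qquad(0<\tau\le s;\ \text{Case II only}).
\end{equation}
By \eqref{full}, the remaining points satisfy $P_sv_+\ge u-0.01$ and $P_sv_-\ge0.99-u$. Thus $\mu_s\ge0.44$ there in Case I, and $\mu_s\ge\alpha_0$ in both cases.

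Next let $G=E\cap\{P_{t/2}\one_N<\kappa\}$. Since $G\subset N$, we have $\langle\one_G,P_{t/2}\one_G\rangle\le\kappa|G|$. Split $|G|=\langle\one_G,\eta\rangle$ into the frequencies $t|\xi|^2\le R$ and $t|\xi|^2>R$. The multiplier of $P_{t/2}$ is $e^{-t|\xi|^2/4}$, so
\[ |G|^{1/2}\le(\kappa e^{R/4}|N|)^{1/2}+(t/R)^{1/2}\|\nabla\eta\| . \]
By \eqref{sizes} we can choose $R$ and then $\kappa$, depending only on $M$, so that $|G|\le|E|/10$. Remove $G$. Finally, apply Lemma \ref{rota} with this $\kappa$ and $T=t$ to the functions $P_sv_\pm$, which are at least $\alpha_0$ at the remaining points. After two more removals we have a set $E'\subset E$ and a number $\alpha_1\in(0,\alpha_0)$, depending only on $M$, such that
\[ |E'|\ge|E|/2,\qquad\mu_\tau\ge\alpha_1\text{ on }E'\quad(s\le\tau\le t). \]

\emph{Step 4: discarding points.} Let $L=M+\sqrt{\log(1/\alpha_1)}$, and for $0<T\le s$ put
\[ H=\max_{s\le\tau\le t}\sqrt{\log(1/\mu_\tau)},\qquad
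h_T=\min_{T\le\tau\le s}\mu_\tau,\qquad H_T=\sqrt{\log(1/h_T)} . \]
By Lemma \ref{gauss}(1), $H$ is $s^{-1/2}$-Lipschitz, while $h_T$ and $H_T$ are $T^{-1/2}$-Lipschitz.

We now use $\mathcal C(\KK)$ with $\alpha=e^{-5L^2}$ and $\eps=1/M$. This determines $\Lambda$ and $\delta$. For $j\ge1$ put $t_j=4^{-j}t$. We obtain functions $0\le\psi_j\le1$, equal to $1$ a.e.\ on $Z(v_+,t_j)\cup Z(v_-,t_j)$, with
\[ \sum_j\big(\|\psi_j\|^2+t_j\|\nabla\psi_j\|^2\big)\le2|N|/M\le CM^{-1/2}|E| . \]
Define
\[ \Psi_T=\Big(\eta\,[2-H/L]-\max_{j:\,4t_j\ge T}\psi_j\Big)_+ . \]
The set $E''=E'\cap\{\sup_j\psi_j\le1/4\}$ has measure at least $|E|/4$, and on it $\Psi_T\ge3/4$ for all $T$.

Let $\nu$ be the unit mass at $T=s$ in Case I, and the measure $dT/T$ on $(0,s]$ in Case II. In both cases $\int_{T\le a}T\,d\nu\le\min(a,s)$. Therefore
\begin{equation}\label{e1}
\int T\|\nabla\Psi_T\|^2d\nu\le C\Big(s\|\nabla\eta\|^2+\frac{|N|}{L^2}+\sum_jt_j\|\nabla\psi_j\|^2\Big)\le CM^{-1/6}|E| .
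\end{equation}

\emph{Step 5: choosing the new scale.} The candidates for $\zeta'$ and $\varphi'$ are
\[ \zeta_T=b_T^2\,[4\Psi_T-2],\qquad\varphi_T=[4\Psi_T]\,[2-H_T/L], \]
where $b_T=\min\big([25\mu_T-10],\,[2h_T/\alpha_0-1]\big)$. Thus $\zeta_T=1$ at the points of $E''$ where $\mu_T\ge0.44$ and $h_T\ge\alpha_0$. Also $T|\nabla b_T|^2\le C$. We claim that
\begin{equation}\label{e2}
\int\|\zeta_T\|^2d\nu\ge c|E|,\qquad
\int T\,\|\one_N\nabla b_T\|^2d\nu\le C|N|\le CM^{1/2}|E| .
\end{equation}
In Case I this is immediate, since $\zeta_s=1$ on $E''$.

In Case II we have $|\nabla b_T|\le C\sum_\pm\sup_{\tau>0}P_\tau|\nabla P_Tv_\pm|$, so the second bound follows from Lemma \ref{gauss}(3). For the first, note that at almost every $x\in E''$ we have $P_sv_+(x)<0.45$ and $P_\tau v_+(x)\to1$ as $\tau\to0$. Let $T_1$ be the largest $\tau<s$ with $P_\tau v_+(x)=0.55$. Let $T_2$ be the smallest $\tau>T_1$ with $P_\tau v_+(x)=0.45$. By \eqref{full}, $P_\tau v_-(x)\ge0.44$ for $T_1\le\tau\le s$. Together with \eqref{low}, this gives $\zeta_T(x)=1$ for $T_1\le T\le T_2$. Consequently
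\[ 0.1\le\int\zeta_T(x)\,|T\partial_TP_Tv_+(x)|\,d\nu . \]
Integrate over $E''$, and apply Cauchy--Schwarz and Lemma \ref{gauss}(3). We get $|E|^2\le C|N|\int\|\zeta_T\|^2d\nu$. Since $|N|\le C|E|$ in this case, \eqref{e2} is proved.

By \eqref{e1} and \eqref{e2}, there is a $T\le s$ such that $\zeta'=\zeta_T$ is nonzero and
\begin{equation}\label{e3}
T\|\nabla\Psi_T\|^2\le CM^{-1/6}\|\zeta'\|^2,\qquad
T\|\one_N\nabla b_T\|^2\le CM^{1/2}\|\zeta'\|^2 .
\end{equation}
Put $\varphi'=\varphi_T$.

\emph{Step 6: verification.} Where $\zeta'>0$ we have $\mu_T>0.4$, and this gives (a).

For (b), note that $|\nabla\zeta'|^2\le8\zeta'|\nabla b_T|^2+32|\nabla\Psi_T|^2$ and that $\zeta'$ vanishes outside $N$. By Cauchy--Schwarz, the bound $T|\nabla b_T|^2\le C$, and \eqref{e3},
\[ T\|\nabla\zeta'\|^2\le C\|\zeta'\|\,\sqrt T\,\|\one_N\nabla b_T\|+C\|\zeta'\|^2\le CM^{1/4}\|\zeta'\|^2 . \]
For large $M_0$ this is at most $(M/2)^{1/3}\|\zeta'\|^2$.

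For (c), put $w=P_T(\zeta'^2)$, so that $w\le1$ and $\int w=\|\zeta'\|^2$. We have
\[ \{\varphi'<1\}\subset\{\Psi_T<1/4\}\cup\{H_T>L\},\qquad
T|\nabla\varphi'|^2\le32T|\nabla\Psi_T|^2+2L^{-2}. \]
On $\{\zeta'>0\}$ we have $\Psi_T>1/2$ and $H_T\le\sqrt{\log(2/\alpha_0)}$. So \eqref{shift} gives
\[ \int_{\{\Psi_T<1/4\}}w\le16\,\E\|\Psi_T(\cdot+\sqrt T\,\Gamma)-\Psi_T\|^2\le16\,T\|\nabla\Psi_T\|^2, \]
and Lemma \ref{lip}, rescaled by $\sqrt T$, gives
\[ \int_{\{H_T>L\}}w\le\frac1L\int\zeta'^2\,P_TH_T\le\frac CL\|\zeta'\|\big(\|\zeta'\|+\sqrt T\,\|\nabla\zeta'\|\big). \]
The left side of (c) is therefore at most $CM^{-1/6}\|\zeta'\|^2$, which suffices.

Finally, $\supp\varphi'\subset\supp\eta\subset\supp\varphi$. The function $\varphi'$ vanishes a.e.\ on the open sets $\{H>2L\}$, $\{H_T>2L\}$ and $Z(v_\pm,t_j)$ with $4t_j\ge T$, so its support misses them. Hence for $x\in\supp\varphi'$ and $T\le\tau\le t$ we have $P_\tau v_\pm(x)\ge e^{-4L^2}>\alpha$, and therefore $A_{\Lambda\sqrt\tau}\,v_\pm(x)\ge\delta$. As $v_+\le\one_S$ and $v_-\le1-\one_S$, the lemma is proved.
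\end{proof}

\section{A Harnack inequality}

From now on $K$ is unconditional. After a linear change of variables, it is unconditional in the standard basis $e_1,\dots,e_n$, and $\E Y_i^2=1$ for all $i$. We then call $K$ \emph{normalized}. We use the following properties of $Y$.
\begin{itemize}
\item The signs of the $Y_i$ are independent, uniform, and independent of the moduli $|Y_1|,\dots,|Y_n|$.
\item Given the other coordinates, $Y_i$ is uniform on an interval $(-s_i,s_i)$, where $s_i$ depends only on their moduli.
\item The density of $Y_i$ is at most $1$, and $\E s_i^4=5\,\E Y_i^4\le C$.
\end{itemize}
The bounds in the last item hold for every even log-concave density of variance $1$, and the density of $Y_i$ is log-concave by Brunn's theorem.

We now join $Y$ to an almost Gaussian vector. Let $\Lambda$ be an odd positive integer. Let $\gamma_i$ be moduli of standard normal variables, and let $\omega_i$ be uniform on $(0,1)$. All these are independent of each other and of $Y$. Let $k_i$ be the smallest odd integer with
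\[ k_i\ge\min(\Lambda|Y_i|/\gamma_i,\ \Lambda^2). \]
For $0\le\theta\le1$ define
\[ D^\theta_i=\begin{cases}\Lambda Y_i&\text{if }\omega_i<\theta,\\ \Lambda Y_i/k_i&\text{otherwise,}\end{cases}
\qquad B^\theta_\rho v(x)=\E\,v(x+\rho D^\theta). \]
Thus $B^1_\rho=A_{\Lambda\rho}$, while for large $\Lambda$ the modulus $|D_i^0|$ is usually close to $\gamma_i$.

\begin{prop}\label{harnack}
Let $u,v\in\V$, let $\|u\|_1,\|v\|_1\le m$, and let $\rho>0$. Put $\Phi(\theta)=m^{-1}\int u\,B^\theta_\rho v$. Then for $0\le\theta\le\theta'\le1$,
\[ \Phi(\theta')\ge\Phi(\theta)^{\exp(C_\Lambda(\theta'-\theta))} . \]
\end{prop}
\begin{remark}
Dimension-free lower bounds for correlations in product spaces are known under the names of reverse hypercontractivity and same-set hitting; see \cite{HHM}. Here the coordinates need not be independent. It will also be essential that the exponent tends to $1$ as $\theta'\to\theta$.
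\end{remark}

The divisors $k_i$ were chosen odd because of the next lemma.

\begin{lemma}\label{odd}
For $f,g\in\V$ and $h\in\R^n$ put
\begin{align*}
I(h)&=\frac12\int f(x)\big(g(x+h)+g(x-h)\big)\,dx,\\
\EE(h)&=\int f(x)\big(\sqrt{g(x+h)}-\sqrt{g(x-h)}\big)^2dx\\
&\qquad+\int g(x)\big(\sqrt{f(x+h)}-\sqrt{f(x-h)}\big)^2dx .
\end{align*}
Then $I(h)-I(kh)\le C_k\,\EE(h)$ for every odd $k\ge1$.
\end{lemma}
\begin{proof}
For $0\le j\le k$ let $a_j=f(x+jh)$ if $j$ is even, and $a_j=g(x+jh)$ if $j$ is odd. Put $p_j=a_ja_{j+1}$ and $\Delta=\sum_{j=0}^{k-2}(\sqrt{p_j}-\sqrt{p_{j+1}})^2$. We claim that
\begin{equation}\label{alt}
a_0a_k\ge p_0-p_1+\dots+p_{k-1}-C_k\Delta .
\end{equation}
Let $p=\max p_j$. If some $p_j\le p/2$, then $\Delta\ge cp/k$, and the right side is nonpositive for large $C_k$. Otherwise $a_0a_k=p_0p_1^{-1}p_2\cdots p_{k-1}$. The first-order Taylor polynomial of this product at $(p,\dots,p)$ is the alternating sum in \eqref{alt}. The remainder is at most $C_k\sum(p_j-p)^2/p\le C_k\Delta$ in modulus. This proves \eqref{alt}.

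Now integrate in $x$. The integral of $p_j$ is $\int f(x)g(x+(-1)^jh)\,dx$. Each term of $\Delta$ has the form $a_{j+1}(\sqrt{a_j}-\sqrt{a_{j+2}})^2$, so its integral is one of the two summands of $\EE(h)$. Averaging the resulting inequalities for $h$ and $-h$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{harnack}]
By scaling we take $\rho=1$. Write $D=D^\theta$ and $D_{<i}=\sum_{j<i}D_je_j$, and similarly for other ranges of indices. Let $\E'$ denote the average over the signs of $Y$ alone. Put
\[ u_i(x)=\E'u(x-D_{<i}),\qquad v_i(x)=\E'v(x+D_{>i}). \]
These functions, like $s_i$, are determined by $\mathcal G_i=(|Y_j|,\gamma_j,\omega_j)_{j\ne i}$. Let $I_i$ and $\EE_i$ be the quantities of Lemma \ref{odd} for the pair $(u_i,v_i)$.

Each coordinate is switched from $D_i^0$ to $D_i^1=k_iD_i^0$ independently with probability $\theta$. So $\Phi$ is a polynomial, and
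\[ -m\Phi'(\theta)=\sum_i\E\big(I_i(D_i^0e_i)-I_i(D_i^1e_i)\big)\le C_\Lambda\sum_i\E\,\EE_i(D_i^0e_i). \]
Given $\mathcal G_i$, the variable $D_i^1$ is uniform on a symmetric interval, so the law of $D_i^1/k$ is at most $k$ times the law of $D_i^1$. Summing over $k\le\Lambda^2$, we see that the conditional law of $D_i^0$ is at most $\Lambda^4$ times that of $D_i^1$. It is then also at most $\Lambda^4$ times that of $D_i$, which is a mixture of the two. Hence
\begin{equation}\label{deriv}
-m\Phi'(\theta)\le C_\Lambda\,\E\sum_i\EE_i(D_ie_i).
\end{equation}

We bound this sum by an entropy. For $a,b\ge0$ with mean $z$,
\begin{equation}\label{two}
(\sqrt a-\sqrt b)^2\le4\big(\tfrac12a\log a+\tfrac12b\log b-z\log z\big).
\end{equation}
Indeed, if $a,b=z(1\pm r)$, then the left side is at most $2zr^2$ and the bracket is at least $zr^2/2$. After a translation, the first summand of $\EE_i(D_ie_i)$ equals
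\[ \int u(x)\,\E'\Big(\sqrt{v_i(x+D_{<i}+D_ie_i)}-\sqrt{v_i(x+D_{<i}-D_ie_i)}\Big)^2dx . \]
For fixed $x$, the sequence $v_i(x+D_{\le i})$, $0\le i\le n$, is a martingale as the signs are revealed in increasing order. It starts at $V(x)=\E'v(x+D)$ and ends at $v(x+D)\le1$. So when we apply \eqref{two} and sum over $i$, the sum telescopes. The first summands add up to at most $4\int uV\log(1/V)$. Since $\E\int uV=m\Phi$, Jensen's inequality bounds the expectation of this by
\[ 4m\Phi\log\frac{\|u\|_1}{m\Phi}\le4m\Phi\log\frac1\Phi . \]
The second summands obey the same bound. For them we use the weight $v(x)$ and the martingale $u_i(x-D_{\ge i})$, revealing the signs in decreasing order.

Thus \eqref{deriv} gives $-\Phi'\le C_\Lambda\Phi\log(1/\Phi)$. The function $\ell=\log(1/\Phi)\ge0$ therefore satisfies $\ell'\le C_\Lambda\ell$ wherever it is finite. Integrating gives the result.
\end{proof}

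\section{The main result}

\begin{theorem}\label{main}
There is an absolute constant $\delta>0$ such that $\mathcal H_K(\delta)$ is true for every $n$ and every unconditional convex body $K\subset\R^n$. Moreover, in any open ball where both $S$ and its complement have positive measure, the $\delta$-exceptional points of $S$ form a set of positive capacity, and so of Hausdorff dimension at least $n-2$.
\end{theorem}
\begin{remark}
The proof is effective, but the $\delta$ it produces is very small. Sets of the form $S\times\R^{n-1}$ show that for cubes $\delta(K)$ is at most Kurka's constant.
\end{remark}

By Proposition \ref{reduction}, it suffices to prove $\mathcal C(\KK)$ for the family $\KK$ of all normalized unconditional bodies. We begin with three properties of the vectors $D^\theta$. Their coordinates are centered and uncorrelated, with variances at most $\Lambda^2$. We realize the Gaussian vector as $\Gamma_i=\operatorname{sign}(Y_i)\gamma_i$, and put $\theta_0=\Lambda^{-3}$.

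\begin{lemma}\label{kernels}
\begin{enumerate}
\item $\E\big((D^{\theta_0}-\Gamma)\cdot\xi\big)^2\le C\Lambda^{-1}|\xi|^2$ for all $\xi$.
\item $D^{\theta_0}$ satisfies the hypotheses of Lemma \ref{lip} with $\sigma=C_\Lambda$.
\item For all $\theta\in[0,1]$, $\rho\in[1,2]$, $a\in(0,1]$ and $g\in C^1$,
\[ \|\nabla B^\theta_\rho g\|_\infty\le C\big(a^{-2}\|g\|_\infty+a^{1/2}\|\nabla g\|_\infty\big). \]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $\Lambda|Y_i|/\gamma_i\le\Lambda^2$, then $\gamma_i(1-2/k_i)\le|D_i^0|\le\gamma_i$. Otherwise $\gamma_i<|D_i^0|=|Y_i|/\Lambda$. So
\[ |D_i^0-\Gamma_i|\le\gamma_i\min\Big(1,\frac{2\gamma_i}{\Lambda|Y_i|}\Big)+\frac{|Y_i|}\Lambda . \]
Since $Y_i$ has density at most $1$, this gives $\E(D_i^0-\Gamma_i)^2\le C/\Lambda$. Passing from $D^0$ to $D^{\theta_0}$ adds at most $\theta_0(\Lambda+1)^2$. The coordinates of $D^{\theta_0}-\Gamma$ are centered and uncorrelated by sign symmetry, and (1) follows.

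(2) Write $D=D^{\theta_0}$ and condition on all variables with index $j\ne i$. Then $D_i$ has an even density $p$ supported in $[-\Lambda s_i,\Lambda s_i]$, and $p\ge\theta_0/(2\Lambda s_i)$ on this interval. Integration by parts gives $\E(D_iF(D))=\E(\tau_i\,\partial_iF(D))$, where
\[ 0\le\tau_i=\frac1{p(D_i)}\int_{|D_i|}^\infty z\,p(z)\,dz\le\Lambda^5s_i^2 . \]
Hence $|\E(D\,F(D))|^2\le\max_i\E\tau_i^2\cdot\E|\nabla F(D)|^2\le C\Lambda^{10}$.

(3) By scaling we take $\rho=1$. Write $D=D^\theta$ and put
\[ \chi_i=\big[\,|D_i|/a-1\big]\cdot\big[(1-|Y_i|/s_i)/a\big]. \]
We always have $|D_i|\ge\min(\gamma_i/3,\Lambda|Y_i|)$, so $\PP(\chi_i<1)\le Ca$. By Cauchy--Schwarz,
\[ \sum_i\big(\E\,(1-\chi_i)\,\partial_ig(x+D)\big)^2\le Ca\|\nabla g\|_\infty^2 . \]
Now condition on everything except the pair $(Y_i,\gamma_i)=(y,\gamma)$. Its density on $(-s_i,s_i)\times(0,\infty)$ is proportional to $e^{-\gamma^2/2}$. The integer $k_i$ is constant along each ray from the origin. So the operator $\mathcal R=y\partial_y+\gamma\partial_\gamma$ satisfies $\mathcal RD_i=D_i$, and it maps $g(x+D)$ to $D_i\,\partial_ig(x+D)$. The cutoff $\chi_i$ vanishes near the origin and at $|y|=s_i$. Integrating by parts along the rays, in polar coordinates, we get
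\[ \E\big(\chi_i\,\partial_ig(x+D)\big)=-\E\big(w_i\,g(x+D)\big),\qquad
w_i=\frac{\mathcal R\chi_i+(1-\gamma_i^2)\chi_i}{D_i}. \]
Here $|\mathcal R\chi_i|\le2+1/a$, and $w_i=0$ when $|D_i|<a$. Thus $\E w_i^2\le Ca^{-4}$. Moreover, $w_i$ is odd in $Y_i$ and even in every other $Y_j$, so the $w_i$ are orthogonal. Bessel's inequality gives $\sum_i(\E\,w_ig(x+D))^2\le Ca^{-4}\|g\|_\infty^2$, and (3) follows.
\end{proof}

From now on $\rho$ ranges over $[1,2]$. For $v\in\V$ and integers $l\ge0$ put
\[ v_l=P_{4^{-l}}v,\qquad e(v)=\sum_{l\ge0}2^{-3l}\|\nabla v_l\|^2 . \]
Since $\|\nabla v_l\|\le2^l\|v\|$, we have $e(v)\le C\|v\|_1$. The next lemma shows that high frequencies matter only on a set of small capacity. Smoothing estimates of this general type also underlie the maximal inequalities of \cite{Bo,U}.

\begin{lemma}\label{high}
Let $D$ be $\Gamma$ or one of the $D^\theta$, and let $\sigma\ge1$ bound the standard deviations of its coordinates. Put $B_\rho v=\E\,v(\cdot+\rho D)$. Then for $v\in\V$, $l\ge0$ and $0<\beta\le1$,
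\[ \Cp\Big\{\sup_\rho|B_\rho(v-v_l)|>\beta\Big\}\le C\sigma\beta^{-64}\,2^{-7l}e(v). \]
\end{lemma}
\begin{proof}
Fix $j\ge l$, and put $G=B_\rho v_{j+1}$ and
\[ q_{j,\rho}=B_\rho(v_{j+1}-v_j)=G-P_{3\cdot4^{-j-1}}G . \]
Lemma \ref{kernels}(3) with $a=2^{-2j/5}$ gives $\|\nabla G\|_\infty\le C2^{4j/5}$. For $D=\Gamma$ this bound follows from Lemma \ref{gauss}(1). Also $\|\nabla G\|\le\|\nabla v_{j+1}\|$. So by \eqref{shift}, for $p\ge2$,
\[ \|q_{j,\rho}\|_p^p\le C_p\,2^{-pj}\,2^{4j(p-2)/5}\|\nabla v_{j+1}\|^2,\qquad
\|\partial_\rho q_{j,\rho}\|\le\sigma\|\nabla v_{j+1}\| . \]
We use the first bound for $p=62$ and $p=122$. Then \eqref{sob} gives
\[ \|q_j^*\|_{62}^{62}\le C\sigma2^{-13j}\|\nabla v_{j+1}\|^2 . \]
The function $q_j^*$ is $C2^j$-Lipschitz. With $b_j=\beta\,2^{-j/64}/100$, inequality \eqref{cap} yields
\[ \Cp\{q_j^*>b_j\}\le C4^jb_j^{-64}\|q_j^*\|_{62}^{62}\le C\sigma\beta^{-64}2^{-10j}\|\nabla v_{j+1}\|^2 . \]
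Since $D$ has a density, $B_\rho v$ is continuous, and $B_\rho(v-v_l)=\sum_{j\ge l}q_{j,\rho}$ at every point. As $\sum b_j<\beta$, summing over $j\ge l$ finishes the proof.
\end{proof}

We can now turn the Harnack inequality into a pointwise statement.

\begin{lemma}\label{point}
For every odd $\Lambda$ and all $\beta,\eps\in(0,1)$ there is a $\delta>0$, depending only on these three numbers, such that for all $v\in\V$,
\[ \Cp\big\{B^{\theta_0}_\rho v\ge\beta\text{ and }A_{\Lambda\rho}v<\delta\text{ for some }\rho\big\}\le\eps\|v\|_1 . \]
\end{lemma}
\begin{proof}
Here $C'$ denotes constants depending on $\Lambda$ and $\beta$. Let $\theta<\theta'$ be so close that the exponent in Proposition \ref{harnack} is at most $1.01$. We claim that for $0<b<\beta/8$,
\begin{equation}\label{short}
\Cp\big\{B^\theta_\rho v\ge\beta\text{ and }B^{\theta'}_\rho v<b\text{ for some }\rho\big\}\le C'b^6\|v\|_1 .
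\end{equation}
The lemma follows from this. Divide $[\theta_0,1]$ into $C_\Lambda$ such short intervals. On each of them in turn choose $b$ small enough, and use it as the $\beta$ of the next one.

To prove \eqref{short} we may assume $\|v\|_1>0$. Choose $l$ with $2^{-l}\le b^{10}<2^{1-l}$. By Lemma \ref{high}, outside a set of capacity $C'b^6\|v\|_1$, replacing $v$ by $v_l$ changes both averages by at most $b$ for all $\rho$. So it is enough to bound $\Cp\{q^*>2b\}$, where
\[ q_\rho=\min\big(B^\theta_\rho v_l-\beta/2,\ 4b-B^{\theta'}_\rho v_l\big)_+ . \]
Fix $\rho$, and let $G=\{q_\rho>0\}$ and $m=2\|v\|_1/\beta$. Then $z=|G|/m\le1$. Proposition \ref{harnack}, applied to $\one_G$ and $v_l$, gives
\[ 4bz\ge(\beta z/2)^{1.01}. \]
Hence $z\le C'b^{100}$, and $\|q_\rho\|^2\le|G|\le C'b^{100}\|v\|_1$. By \eqref{shift}, $\|\partial_\rho q_\rho\|\le C'2^l\|v\|_1^{1/2}$. So \eqref{sob} gives $\|q^*\|^2\le C'b^{40}\|v\|_1$. Since $q^*$ is $2^l$-Lipschitz, \eqref{cap} gives
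\[ \Cp\{q^*>2b\}\le C4^lb^{-4}\|q^*\|^2\le C'b^{16}\|v\|_1 .\qedhere \]
\end{proof}

The bound $\eps\|v\|_1$ cannot be summed over infinitely many scales. It remains to replace it by $\eps\,e(v)$, and to replace $B^{\theta_0}$ by the Gaussian average.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\alpha,\eps\in(0,1)$ and $\beta=\alpha/8$. We will find $\Lambda$ and $\delta\le\beta$, depending only on $\alpha$ and $\eps$, such that
\begin{equation}\label{goal}
\Cp Z(v,1)\le4\eps\,e(v)\qquad(v\in\V).
\end{equation}
Write $B_\rho=B_\rho^{\theta_0}$. If $x\in Z(v,1)$, there is a $\rho$ with
\begin{equation}\label{bad}
P_{\rho^2}v(x)>8\beta,\qquad A_{\Lambda\rho}v(x)<\delta .
\end{equation}
We cover these points by four sets, each of capacity at most $\eps\,e(v)$.

\emph{The choice of $\Lambda$.} Let $Z_1=\{\sup_\rho|B_\rho v-P_{\rho^2}v|>3\beta\}$. By Lemma \ref{kernels}(1), the variances of $D^{\theta_0}$ are bounded by an absolute constant. For $q_\rho=(B_\rho-P_{\rho^2})v_l$, the same lemma and \eqref{shift} give
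\[ \|q_\rho\|\le C\Lambda^{-1/2}\|\nabla v_l\|,\qquad\|\partial_\rho q_\rho\|\le C\|\nabla v_l\| . \]
Apply \eqref{sob} and \eqref{cap} to $q$, and Lemma \ref{high} to the two averages of $v-v_l$. We obtain
\[ \Cp Z_1\le C\big(\beta^{-64}2^{-7l}+\beta^{-4}2^{5l}\Lambda^{-1/2}\big)e(v). \]
Choose $l$ and then $\Lambda$ so that this is at most $\eps\,e(v)$. The number $\Lambda$ is now fixed, and $C'$ will denote constants depending only on $\alpha$ and $\eps$.

\emph{Localization.} Increase $l$ so that, by Lemma \ref{high}, the set
\[ Z_2=\Big\{\sup_\rho|B_\rho(v-v_l)|>\beta\Big\}\cup\Big\{\sup_\rho|A_{\Lambda\rho}(v-v_l)|>\beta\Big\} \]
has capacity at most $\eps\,e(v)$. Put
\[ Q=\sup_\rho|(B_\rho-A_{\Lambda\rho})v_{l+1}|,\qquad W=P_{3\cdot4^{-l-1}}Q . \]
Then $0\le Q\le1$ and $|(B_\rho-A_{\Lambda\rho})v_l|\le W$. Comparing both averages with $v_{l+1}$ by means of \eqref{shift}, we get $\|Q\|\le C'\|\nabla v_{l+1}\|$. Hence
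\begin{equation}\label{W}
\|W\|^2+\|\nabla W\|^2\le C'e(v).
\end{equation}
If \eqref{bad} holds and $x\notin Z_1\cup Z_2$, then $B_\rho v(x)>5\beta$ and $W(x)>2\beta$. So we may assume that $W\not\equiv0$.

The functions $F=\sqrt{\log(1/W)}$ and $F^*=\sup_\rho B_\rho F$ are $C'$-Lipschitz. By Lemma \ref{lip}, Lemma \ref{kernels}(2) and \eqref{W},
\[ \|W(F^*-F)_+\|^2\le C'e(v). \]
On $\{W>\beta\}$ we have $F<\sqrt{\log(1/\beta)}$. So for large $L$, the set $\{W>\beta,\ F^*>\beta L/2\}$ has measure at most $C'L^{-2}e(v)$. Now apply \eqref{cap}, with $b=1$, to the function $\min(W/(2\beta),F^*/(\beta L))$. It shows that we can fix $L$, depending only on $\alpha$ and $\eps$, so that
\[ Z_3=\{W>2\beta,\ F^*>\beta L\} \]
has capacity at most $\eps\,e(v)$.

\emph{The choice of $\delta$.} Let $\tilde v=v\,\one_{\{F\le L\}}$. By \eqref{W},
\[ \|\tilde v\|_1\le|\{W\ge e^{-L^2}\}|\le C'e(v). \]
If \eqref{bad} holds and $x\notin Z_1\cup Z_2\cup Z_3$, then $B_\rho(v-\tilde v)(x)\le F^*(x)/L\le\beta$. Therefore
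\[ B_\rho\tilde v(x)\ge4\beta,\qquad A_{\Lambda\rho}\tilde v(x)<\delta . \]
By Lemma \ref{point}, applied to $\tilde v$, we can choose $\delta$ so that these points have capacity at most $\eps\,e(v)$. This proves \eqref{goal}.

Applying \eqref{goal} to $v(\sqrt t\,\cdot)$, we find that
\[ \Cp_tZ(v,t)\le4\eps\sum_{l\ge0}2^{-l}\,(4^{-l}t)\,\|\nabla P_{4^{-l}t}v\|^2 . \]
Replace $t$ by $4^jt$ and sum over $j$. By Lemma \ref{gauss}(3), the total is at most $C\eps\|v\|^2\le C\eps\|v\|_1$. As $\eps$ was arbitrary, $\mathcal C(\KK)$ is true, and Proposition \ref{reduction} gives the theorem.
\end{proof}

\begin{conj}
There is an absolute $\delta>0$ such that $\mathcal H_K(\delta)$ is true for the unit ball $K$ of every finite-dimensional normed space.
\end{conj}

\begin{remark}
Proposition \ref{reduction} holds for all norms, so the conjecture would follow from $\mathcal C(\KK)$ for the family of unit balls with identity covariance matrix. We have not proved this. The main obstacle is Proposition \ref{harnack}, whose proof uses the independent signs to bound the sum over the coordinates in \eqref{deriv} by a single entropy.
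\end{remark}

\end{document}
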